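\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\upi}{\underline{\pi_1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Universal covering spaces of arbitrary connected schemes]{Universal covering spaces and fundamental groups of arbitrary connected schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

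\begin{abstract}
Vakil and Wickelgren constructed a universal cover and a fundamental group family for connected quasicompact quasiseparated schemes. We construct both for every connected scheme. The universal cover is in general a transfinite composition of profinite-\'etale morphisms, and we show that no other choice is possible. Its deck group is a quasicompact $T_1$ space with a Galois correspondence, and is Hausdorff exactly when the cover is profinite-\'etale. We find the optimal bound on the length of the composition. For locally Noetherian schemes the length is either at most one or uncountable, and the second case occurs already for curves.
\end{abstract}

\maketitle

\section{Introduction}

In topology, compactness plays no part in the existence of a universal cover: an infinite connected graph has one just as a finite one does. The algebraic theory has depended on it. Vakil and Wickelgren \cite{VW} take a covering space to be a \emph{profinite-\'etale} morphism, that is, an inverse limit of finite \'etale morphisms. They show that a connected scheme $X$ which is quasicompact and quasiseparated (qcqs) has a simply connected covering space. From it they build the \emph{fundamental group family} $\upi(X)\to X$, a group scheme whose geometric fibers are the \'etale fundamental groups \cite[Prop.~3.4, Thm.~4.1]{VW}. This paper determines what happens when $X$ is only assumed connected.

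The natural candidate for a universal cover is the limit $X_1$ of all pointed connected finite \'etale $X$-schemes. It turns out to be connected for every $X$. However, a finite \'etale cover of $X_1$ may descend to deeper and deeper finite levels over different parts of $X$, and to no single level over all of $X$. So $X_1$ need not be simply connected. We therefore repeat the construction,
\[
X=X_0\leftarrow X_1\leftarrow X_2\leftarrow\cdots\leftarrow X_\omega\leftarrow X_{\omega+1}\leftarrow\cdots,
\]
and admit as covering spaces all transfinite compositions of profinite-\'etale morphisms. We call these \emph{towers}. Over a qcqs scheme they are just the profinite-\'etale morphisms, so the following statement contains the existence results of \cite{VW}.

\begin{theorem}\label{main}
Let $(X,x)$ be any geometrically pointed connected scheme.
\begin{enumerate}
\item[(a)] There is a simply connected tower $\tX\to X$. It is terminal among pointed simply connected $X$-schemes. Up to isomorphism it is the only simply connected fpqc $X$-scheme that is Galois in the sense of \cite{VW}.
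\item[(b)] There is a canonical profinite-\'etale group scheme $\upi(X)\to X$ whose geometric fibers are the \'etale fundamental groups of $X$. The fiber $\pi_1(X,x)$ classifies all profinite-\'etale $X$-schemes.
\item[(c)] The group $\Pi=\Aut(\tX/X)$ has a natural quasicompact $T_1$ topology, and its closed subgroups correspond bijectively to pointed connected towers over $X$.
\item[(d)] $X$ has a profinite-\'etale universal cover if and only if $\Pi$ is Hausdorff.
\end{enumerate}
\end{theorem}

The \emph{height} $h(X)$ is the least ordinal $\alpha$ for which $X_\alpha$ is simply connected. A universal cover in the original sense of \cite{VW} exists precisely when $h(X)\le1$. For an infinite cardinal $\kappa$, say that $X$ has \emph{size at most $\kappa$} if it is covered by at most $\kappa$ affine opens, whose pairwise intersections are again covered by at most $\kappa$ affine opens.

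\begin{theorem}\label{heights}
\begin{enumerate}
\item[(a)] The heights of connected schemes of size at most $\kappa$ are exactly the ordinals $\le\kappa^+$. Each occurs for a $\C$-scheme that is the union of two affine opens.
\item[(b)] If $X$ is connected and locally Noetherian, then either $h(X)\le 1$ or $h(X)$ is uncountable.
\item[(c)] Suppose moreover that $X$ is the union of connected Noetherian opens $V_0\subset V_1\subset\cdots$ containing $x$. Then $h(X)\le1$ if and only if the maps $\pi_1(V_n,x)\to\pi_1(X,x)$ are surjective for large $n$ and their kernels have trivial colimit in the category of profinite groups. Otherwise $h(X)=\omega_1$.
\end{enumerate}
\end{theorem}

In \S\ref{curve} we give a separated nodal curve, locally of finite type over $\C$, of height $\omega_1$. Together with (a), this shows that neither quasicompactness nor quasiseparatedness can be dropped from \cite[Prop.~3.4]{VW} if one keeps the original notion of covering space. We do not determine which uncountable heights occur for locally Noetherian schemes with no countable affine cover.

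Theorem \ref{main}(a) and Theorem \ref{heights}(a) are proved in \S\ref{s:UC}. The rest of Theorem \ref{main} is proved in \S\ref{s:FG}, and the rest of Theorem \ref{heights} in \S\ref{s:LN}.

\subsection{Relation to earlier work}
Yoneda triviality, the resulting notion of a Galois cover, and the description of the family as an adjoint bundle all come from \cite{VW}. For Noetherian schemes the family goes back to Deligne \cite[\S10]{D}. The classification of \emph{finite} \'etale covers of an arbitrary connected scheme is in Lenstra's notes \cite{Le}; see \cite{BI} for connected topoi. Given this, the bare existence of a group scheme with the right fibers is formal. The additional input in Theorem \ref{main}(b) is that $X_1$ is connected.

The later constructions of simply connected profinite covers known to us keep a compactness hypothesis. Kucharczyk and Scholze \cite[\S2]{KS} treat qcqs schemes and compact Hausdorff spaces, and Plaut \cite{P} treats continua. Over any connected topological space, Deninger \cite{Den} constructs a pseudo-torsor which trivializes the local systems of the base; this is analogous to the first stage $X_1$. The pro-\'etale and condensed fundamental groups \cite{BS,HHL} enlarge the theory in another direction, by accounting for local systems with infinite discrete fibers.

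Several of our ideas are borrowed from topology and dynamics. Spanier's fibrations with unique path lifting \cite[Ch.~2]{Sp} are a class of generalized covers closed under composition and inverse limits. Transfinite towers of compact group extensions, compact $T_1$ topologies, and a Galois theory relating the two are familiar from the work of Furstenberg \cite{F} and Ellis \cite{E} on minimal distal flows. A zero-dimensional distal flow of a finitely generated group is equicontinuous \cite{AGW}, while an example of McMahon shows that this fails for infinitely generated groups (see \cite[Ex.~3.1.6]{Dai}). That is the dynamical counterpart of $h(X)>1$. Our proofs do not use these results. The upper bound on the height is an instance of the small object argument.

\subsection{Conventions}
Connected schemes are nonempty. Geometric points take values in algebraically closed fields, ``pointed'' means geometrically pointed, and $Y_x$ is the fiber of $Y$ over a geometric point $x$. We write fpqc for faithfully flat and quasicompact, and clopen for open and closed. A \emph{finite cover} is a finite \'etale morphism. A connected scheme is \emph{simply connected} if each of its finite covers is \emph{split}, that is, a disjoint union of copies of the base.

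We use the Galois theory of finite covers of connected schemes \cite{Le} and fpqc descent \cite[Exp.~VIII, IX]{SGA1} without comment. We also use the \emph{limit theorem}: on a directed inverse limit of qcqs schemes with affine transition maps, every finite cover, morphism of finite covers, or clopen subset comes from some stage of the system, uniquely after passing to a later stage \cite[\S8 and 17.7.8]{EGA}.

\section{Covering spaces that can be composed}\label{s:towers}

\begin{definition}
A morphism $Y\to X$ is a \emph{tower} if there are an ordinal $\alpha$ and an inverse system $(Y_\beta)_{\beta\le\alpha}$ with $Y_0=X$ and $Y_\alpha=Y$, such that each $Y_{\beta+1}\to Y_\beta$ is profinite-\'etale and $Y_\lambda=\varprojlim_{\beta<\lambda}Y_\beta$ for each limit ordinal $\lambda\le\alpha$. A \emph{universal cover} of a connected scheme is a simply connected tower over it.
\end{definition}

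Towers are stable under base change and composition. In the setting of \cite{VW} they give nothing new:

\begin{proposition}\label{qcqs}
A tower over a qcqs scheme is profinite-\'etale. Hence every tower is integral and flat, and its geometric fibers are profinite sets.
\end{proposition}

\begin{proof}
Let $X$ be qcqs. By the limit theorem, passing to the limit is a fully faithful functor from pro-objects of finite covers of $X$ to $X$-schemes. It commutes with directed inverse limits, so profinite-\'etale $X$-schemes are closed under such limits. A finite cover of a profinite-\'etale $X$-scheme descends to a finite level, so it is again profinite-\'etale over $X$. These two facts give the limit and successor steps of a transfinite induction. The remaining assertions are local on the base.
\end{proof}

Towers have the two lifting properties of topological covering spaces:

\begin{proposition}\label{lifting}
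Let $Y\to X$ be a tower. Then the following hold for every $X$-scheme $T$.
\begin{enumerate}
\item[(L1)] If $T$ is connected, two $X$-maps $T\to Y$ that agree at one geometric point are equal.
\item[(L2)] If $T$ is simply connected, and $t$ and $y$ are geometric points of $T$ and $Y$ over the same geometric point of $X$, then some $X$-map $T\to Y$ sends $t$ to $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a finite cover, (L1) holds because the diagonal is clopen, and (L2) holds because the pullback to $T$ is split. Property (L1) passes to compositions and inverse limits. So does (L2), because by (L1) the pointed lifts to the various stages are compatible.
\end{proof}

Applying (L1) to spectra of local rings, we see that for any $T$, two $X$-maps from $T$ to a tower that agree at all geometric points are equal.

\begin{definition}
Let $W$ and $Y$ be $X$-schemes, with $W$ connected. We say that $W$ \emph{trivializes} $Y$ if, for every connected $X$-scheme $T$ and all $X$-maps $t\colon T\to W$ and $u\colon T\to Y$, there is a unique $X$-map $\sigma\colon W\to Y$ with $u=\sigma t$. We call $W$ \emph{Galois} if it trivializes itself.
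\end{definition}

The first condition says that $W\times_XY\to W$ is Yoneda trivial in the sense of \cite[Def.~1]{VW}, and the second is the condition of \cite[Def.~4]{VW}. Taking $T$ to be a geometric point shows that the graphs of the maps $\sigma$ partition the points of $W\times_XY$. Each graph is connected, so every clopen subset is a union of graphs. If $W$ is Galois, each $X$-endomorphism of $W$ has a left inverse. The endomorphisms therefore form a group, which acts simply transitively on the points of each nonempty geometric fiber.

\begin{corollary}\label{trivializes}
If $Y\to X$ satisfies {\rm(L1)} and {\rm(L2)}, then every simply connected $X$-scheme trivializes $Y$. In particular, every tower over a simply connected scheme is Yoneda trivial.
\end{corollary}

\begin{proof}
Choose a geometric point of $T$. By (L2) and (L1) there is a unique $\sigma$ such that $\sigma t$ and $u$ agree at that point, and then $\sigma t=u$ by (L1).
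\end{proof}

Connectedness passes to the limit with no quasicompactness assumption:

\begin{proposition}\label{connected}
Let $(Y_j)$ be a directed inverse system of connected schemes whose transition maps are integral, open and surjective. Then $Y=\varprojlim Y_j$ is connected, and each $Y\to Y_j$ is integral, open and surjective.
\end{proposition}

\begin{proof}
The map $Y\to Y_j$ is integral. It is surjective because a filtered colimit of nonzero rings is nonzero. A basis of the topology of $Y$ is given by the preimages of opens $V\subset Y_k$, for $k\ge j$. Such a preimage has the same image in $Y_j$ as $V$, so $Y\to Y_j$ is open.

Suppose $Y=A\sqcup B$ with $A$ and $B$ clopen and nonempty. Their images in each $Y_j$ are clopen and nonempty, so both are all of $Y_j$. Now fix an index $j$ and a nonempty affine open $U\subset Y_j$. Over $U$, the idempotent defining $A$ comes from some $Y_k$. Hence $A$ and $B$ have disjoint images in the nonempty part of $Y_k$ over $U$, a contradiction.
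\end{proof}

\section{Universal covers of connected schemes}\label{s:UC}

Let $(X,x)$ be a pointed connected scheme. Write $\hat X$ for the inverse limit of its pointed connected Galois finite covers. It is a pointed torsor under a profinite group, which we identify as usual with $\pi_1(X,x)$, and it splits every finite cover of $X$. Put
\[
X_0=X,\qquad X_{\beta+1}=\widehat{X_\beta},\qquad X_\lambda=\varprojlim_{\beta<\lambda}X_\beta\quad(\lambda\text{ a limit ordinal}).
\]
By Proposition \ref{connected} and induction, each $X_\beta$ is connected, so the definition makes sense. All the maps $X_\beta\to X_\gamma$ are integral, open and faithfully flat.

An \emph{atlas} of $X$ consists of affine opens $U_i$ ($i\in I$) covering $X$, together with affine opens $U_e$ indexed by the edges $e\in E$ of a graph with vertex set $I$. We require that for $i\ne j$, the intersection $U_i\cap U_j$ is the union of the $U_e$ for which $e$ joins $i$ and $j$. Thus $X$ has size at most $\kappa$ when it has an atlas with $|I|,|E|\le\kappa$.

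\begin{theorem}\label{exists}
If $X$ has size at most $\kappa$, then $X_{\kappa^+}$ is simply connected. Thus $h(X)\le\kappa^+$, and $\tX:=X_{h(X)}$ is a universal cover. It is Galois, and every universal cover of $X$ is isomorphic to it. With its base point $\tx$, it is initial among pointed towers and terminal among pointed simply connected schemes over $(X,x)$.
\end{theorem}

\begin{proof}
Let $\lambda=\kappa^+$ and let $Z\to X_\lambda$ be a finite cover. By the limit theorem, the part of $Z$ over $U_i$ descends to a stage $\beta_i<\lambda$, and the gluing isomorphism over $U_e$ descends to a stage $\beta_e<\lambda$. Since $\lambda$ is regular, some $\beta<\lambda$ exceeds all of these ordinals. The descended isomorphisms agree on overlaps and satisfy the cocycle condition, because this can be checked after the fpqc base change $X_\lambda\to X_\beta$. So $Z$ comes from a finite cover of $X_\beta$, which splits over $X_{\beta+1}$. Hence $Z$ is split.

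The two universal properties are (L1) and (L2), and $\tX$ is Galois by Corollary \ref{trivializes}. If $Y$ is another universal cover, choose a geometric point of $Y$ and a geometric point of $\tX$ with the same image in $X$. Then (L2) gives pointed maps in both directions, and they are mutually inverse by (L1).
\end{proof}

\begin{corollary}\label{heightone}
$X$ has a profinite-\'etale universal cover if and only if $h(X)\le1$.
\end{corollary}

\begin{proof}
Suppose $\tX$ is profinite-\'etale over $X$. Since $X_1$ is connected and splits all finite covers of $X$, there is a pointed $X$-map $X_1\to\tX$. By (L1) it is inverse to the projection. The converse is clear.
\end{proof}

\subsection{The definition of a tower is forced}
One might hope that another class of covering spaces would produce a better universal cover. We now show that this does not happen. The tool is a way of turning clopen sets into finite covers:

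\begin{lemma}\label{quotient}
Let $W\to X$ be fpqc and Galois, with $W$ connected. Let $Y\to X$ be quasicompact, with $Y$ connected and trivialized by $W$. Let $D\subset W\times_XY$ be clopen. Then there are a finite cover $Y'\to X$ and an $X$-map $\rho\colon Y\to Y'$ with the following properties. For each $X$-map $\sigma\colon W\to Y$ the composite $\rho\sigma$ is surjective, and whether the graph of $\sigma$ lies in $D$ depends only on $\rho\sigma$.
\end{lemma}

\begin{proof}
The group $A=\Aut(W/X)$ acts on the right on $\Sigma=\Maps_X(W,Y)$. Let $C\subset\Sigma$ consist of the maps whose graphs lie in $D$. We claim that $C$ has finitely many translates. Fix a geometric point $w$ of $W$, with image $z$ in $X$. In a product of two affine schemes over an algebraically closed field, a clopen set is a finite union of products of clopen sets, as one sees by reducing to finite type. Since $W_z$ and $Y_z$ are quasicompact, there are only finitely many distinct slices $\{y:(gw,y)\in D\}$ with $g\in A$. The slice at $gw$ is $\{\sigma w:\sigma\in Cg\}$, and it determines $Cg$. This proves the claim.

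Let $J$ be the finite set of atoms of the Boolean algebra generated by the sets $Cg$, and write $[\sigma]$ for the atom containing $\sigma$. The group $A$ acts on $J$ on the right. Each $Cg$ corresponds to a clopen subset $(g\times1)^{-1}D$ of $W\times_XY$, so the map
\[
\nu\colon W\times_XY\to J,\qquad \nu(w,\sigma w)=[\sigma],
\]
is locally constant. Define $c\colon W\times_XW\to\Sym(J)$ by letting $c(w,gw)$ be the action of $g$. This map is also locally constant, because $[\sigma]\cdot c(w,w')=\nu(w,\sigma w')$. It is a cocycle, and
\[
\nu(w,y)=\nu(w',y)\cdot c(w,w').
\]
So $c$ is a descent datum on the split cover $W\times J$ of $W$, and the surjection $(\mathrm{pr}_1,\nu)\colon W\times_XY\to W\times J$ respects descent data. It descends to a surjection $\rho\colon Y\to Y'$ onto a finite cover of $X$.

By construction $\rho\sigma$ determines $[\sigma]$, and hence determines whether $\sigma\in C$. An $A$-stable subset of $J$ descends to a clopen subset of the connected scheme $Y'$, so $A$ is transitive on $J$. Therefore the points $\rho\sigma(gw)$, $g\in A$, fill a geometric fiber of $Y'$ for every $w$, and $\rho\sigma$ is surjective.
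\end{proof}

\begin{theorem}\label{intrinsic}
For a quasicompact morphism $Y\to X$ of connected schemes, the following are equivalent.
\begin{enumerate}
\item[(a)] $Y\to X$ is a tower.
\item[(b)] $Y\to X$ satisfies {\rm(L1)} and {\rm(L2)}.
\item[(c)] $Y$ is trivialized by some connected fpqc Galois $X$-scheme $W$.
\end{enumerate}
In particular, every connected fpqc Galois $X$-scheme is a tower, and every simply connected one is isomorphic to $\tX$.
\end{theorem}

\begin{proof}
Proposition \ref{lifting} gives (a)$\Rightarrow$(b). Corollary \ref{trivializes} gives (b)$\Rightarrow$(c), with $W=\tX$.

Assume (c). Since $W\times_XY$ is nonempty, there is an $X$-map $\phi\colon W\to Y$. Starting from $Y_0=X$, we construct the stages $Y_\beta$ of a tower, with compatible maps $Y\to Y_\beta$, such that the composites $W\to Y\to Y_\beta$ through $\phi$ are fpqc.

At a limit ordinal $\lambda$, take the inverse limit. The map $W\to Y_\lambda$ is flat because flatness over each ring of a filtered system implies flatness over the colimit. It is quasicompact because $Y_\lambda$ is separated over $X$. It is surjective because each of its geometric fibers is a decreasing intersection of nonempty closed subsets of a quasicompact geometric fiber of $W\to X$.

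Suppose $Y_\beta$ is given. By (L1) for $Y_\beta\to X$, an $X$-map $W\to Y$ or $W\to W$ is a $Y_\beta$-map as soon as it is one at a single geometric point. So over the base $Y_\beta$, it remains true that $W$ is Galois and trivializes $Y$. Let $\Sigma_\beta=\Maps_{Y_\beta}(W,Y)$, and suppose $\Sigma_\beta\neq\{\phi\}$. Then $W\times_{Y_\beta}Y$ is disconnected, for otherwise its identity map would factor through a single graph. Apply Lemma \ref{quotient} over $Y_\beta$ to a nonempty proper clopen subset, and call the resulting finite cover $Y_{\beta+1}$. The map $W\to Y_{\beta+1}$ is surjective by the lemma, and it is flat and quasicompact because $Y_{\beta+1}\to Y_\beta$ is finite \'etale. Moreover $\Sigma_{\beta+1}\subsetneq\Sigma_\beta$.

The process must therefore reach a stage with $\Sigma_\beta=\{\phi\}$. The graph of $\phi$ is then an immersion $W\to W\times_{Y_\beta}Y$ through which the spectrum of every local ring of the target factors. It is thus a closed immersion whose ideal has zero stalks, that is, an isomorphism. By fpqc descent $Y\to Y_\beta$ is an isomorphism.
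\end{proof}

This completes the proof of Theorem \ref{main}(a). Suppose one carries out the procedure of \cite[\S1]{VW} with any class of fpqc morphisms that is stable under base change and contains the surjective finite covers, with ``trivial'' still meaning Yoneda trivial. A universal cover for that class is simply connected and Galois, so it can only be $\tX$.

\subsection{Example: every height occurs}\label{everyheight}
We now finish the proof of Theorem \ref{heights}(a). Let $F$ be the free group on $\kappa$ generators. Let $\bar F$ be the spectrum of the ring of functions $F\to\C$ with finite image. It is the inverse limit of the finite quotient sets of $F$, and the elements of $F$ form a dense set of clopen points in it. Put
\[
U=\bar F\times\Spec\C[u],\qquad U'=\Spec\C[t_a:a\in F]/(t_at_b:a\ne b).
\]
Let $\Lambda$ be a torsion-free abelian group with an action of $F$, and let $T_\Lambda=\Spec\C[\Lambda]$. Define $X(\Lambda)$ by gluing $U\times T_\Lambda$ to $U'\times T_\Lambda$: for each $a\in F$, identify
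\[
\{a\}\times\{u\ne0\}\times T_\Lambda\quad\text{with}\quad\{t_a\ne0\}\times T_\Lambda,
\]
using $t_a=u^{-1}$ and the automorphism of $T_\Lambda$ induced by $a$. This scheme is the union of two affine opens and has size at most $\kappa$. It is connected, because $U'\times T_\Lambda$ is connected and dense.

Write $\Lambda_\Q=\Lambda\otimes\Q$. Let $\Lambda^+\subset\Lambda_\Q$ consist of the elements whose class in $\Lambda_\Q/\Lambda$ has a finite $F$-orbit.

\begin{proposition}\label{plus}
$\widehat{X(\Lambda)}=X(\Lambda^+)$.
\end{proposition}

\begin{proof}
We use two facts about $T=T_\Lambda$. First, its connected finite covers are the $T_{\Lambda'}$ with $\Lambda\subset\Lambda'\subset\Lambda_\Q$ and $\Lambda'/\Lambda$ finite. So each finite cover $Z_0$ of $T$ is split by a smallest such $\Lambda'$, and we put $A(Z_0)=\Lambda'/\Lambda$. Second, every finite cover of $\mathbb A^1\times T$ or of $U'\times T$ is pulled back from $T$. When $\Lambda$ is finitely generated and $U'$ is replaced by a finite union of coordinate axes, both facts follow from the Riemann existence theorem \cite[Exp.~XII, 5.1]{SGA1}, since such a union is contractible. The general case follows from the limit theorem.

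The group $\Lambda^+$ is the directed union of the $F$-stable $\Lambda'$ with $\Lambda'/\Lambda$ finite. For each of these, $X(\Lambda')\to X(\Lambda)$ is a connected finite cover. It suffices to show that any finite cover $Z\to X(\Lambda)$ is split by one of them.

Over $U'\times T$, the cover $Z$ is the pullback of a cover $Z_0$ of $T$. Over $U\times T$, by the limit theorem and the second fact, it is pulled back from $J\times T$ for some finite quotient set $J$ of $F$. Comparing the two descriptions at $t_a=1$, we find that the translates of $Z_0$ by the elements $a\in F$ fall into finitely many isomorphism classes. So $A(Z_0)$ has finitely many translates, and they generate a finite $F$-stable subgroup $\Lambda'/\Lambda$.

The pullback of $Z$ to $X(\Lambda')$ is split over both affine opens. It is therefore given by gluing permutations $s_a\in S_d$ ($a\in F$), where $d=\deg Z$. The function $a\mapsto s_a$ has finite image, so it extends to a locally constant function on $\bar F$. Changing the splitting over $U\times T_{\Lambda'}$ by this function makes all the $s_a$ trivial.
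\end{proof}

Thus $X(\Lambda)_\beta=X(\Lambda_\beta)$, where $\Lambda_0=\Lambda$, $\Lambda_{\beta+1}=\Lambda_\beta^+$, and we take unions at limit ordinals. The height is the first $\beta$ with $\Lambda_{\beta+1}=\Lambda_\beta$.

Given $\alpha<\kappa^+$, let $\Lambda$ be the free abelian group on symbols $e_{\gamma,n}$ with $\gamma<\alpha$ and $n\in\N$. For $\delta<\gamma<\alpha$ and $m,n\in\N$, consider the automorphism that sends $e_{\gamma,n}$ to $e_{\gamma,n}+e_{\delta,m}$ and fixes the other basis vectors. There are at most $\kappa$ of these, so we can let $F$ act through a surjection onto the group they generate. Then
\[
\Lambda_\beta=\Lambda+\sum_{\gamma<\beta,\ n\in\N}\Q\,e_{\gamma,n}\qquad(\beta\le\alpha).
\]
Indeed, assume this for some $\beta<\alpha$. An element $v\in\Lambda_\Q/\Lambda_\beta$ involving only the $e_{\beta,n}$ is fixed by $F$. If instead $v$ has a nonzero coefficient $c\in\Q/\mathbb Z$ at some $e_{\gamma,n}$ with $\gamma>\beta$, its orbit contains the infinitely many elements $v+ce_{\beta,m}$. This gives the formula for $\beta+1$, and limit ordinals are immediate. So $h(X(\Lambda))=\alpha$.

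Finally, the operation $\Lambda\mapsto\Lambda^+$ commutes with direct sums. The direct sum of these $F$-modules over all $\alpha<\kappa^+$ therefore gives a scheme of height $\kappa^+$. With Theorem \ref{exists}, this proves Theorem \ref{heights}(a).

\section{The fundamental group family and the deck group}\label{s:FG}

The fundamental group family comes from the first stage $X_1$. As in \cite[\S4]{VW}, the \emph{adjoint bundle} $\Ad X_1$ is the quotient of $X_1\times_XX_1$ by the diagonal action of $\Aut(X_1/X)$, formed by descent along $X_1\to X$. We set $\upi(X)=\Ad X_1$.

\begin{theorem}\label{family}
Let $(X,x)$ be a pointed connected scheme, and let $G=\pi_1(X,x)$.
\begin{enumerate}
\item[(a)] The functor $Y\mapsto Y_x$ is an equivalence from profinite-\'etale $X$-schemes to profinite sets with a continuous action of $G$.
\item[(b)] $\upi(X)$ is a profinite-\'etale group scheme, independent of $x$ up to canonical isomorphism. Its fiber over any geometric point $z$ is canonically the topological group $\pi_1(X,z)$.
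\end{enumerate}
\end{theorem}

\begin{proof}
(a) Profinite $G$-sets are the pro-objects of finite $G$-sets. Taking limits of finite covers therefore gives an essentially surjective functor $S\mapsto Y(S)$ to profinite-\'etale $X$-schemes, with $Y(S)_x=S$. We must show that each $X$-map $f\colon Y(S)\to Y(S')$ comes from a continuous $G$-map.

Since $X_1$ is connected and splits all finite covers of $X$, evaluation at any geometric point of $X_1$ identifies $\Maps_X(X_1,Y)$ with the corresponding fiber of $Y$, for every profinite-\'etale $Y$. On the fiber over $x$, the action of $G$ is given by precomposition with automorphisms of $X_1$. Hence the continuous map $f_x$ is equivariant. The maps $f$ and $Y(f_x)$ agree after composition with every $X$-map $X_1\to Y(S)$. So they agree at all geometric points, and are equal.

(b) For an $X$-scheme $T$, let $\mathcal A(T)$ be the automorphism group of the pullback functor from finite covers of $X$ to finite covers of $T$. This is an fpqc sheaf of groups, defined without reference to $x$. An $X$-map $T\to X_1$ identifies the pullback functor with $S\mapsto T\times S$ on finite $G$-sets. An automorphism of this functor is a natural family of locally constant maps $T\to\Sym(S)$, that is, a continuous map $T\to G$. Changing the map $T\to X_1$ by a continuous map $T\to G$ changes this description by conjugation.

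So $\mathcal A$ is represented by $Y(G)$, where $G$ acts on itself by conjugation. The torsor isomorphism $X_1\times_XX_1\cong X_1\times\underline G$ identifies this scheme with $\Ad X_1$. Finally, $\mathcal A(z)$ is by definition $\pi_1(X,z)$. Both it and the fiber of $Y(G)$ are topologized as the limit of the finite quotients acting on Galois finite covers.
\end{proof}

\subsection{A topology on the deck group}
Let $\Pi=\Pi(X)=\Aut(\tX/X)$ and $R=\tX\times_X\tX$. Since $\tX$ is Galois, there is a surjection of sets
\[
q\colon R\to\Pi,\qquad q(y,gy)=g.
\]
Give $\Pi$ the quotient topology. It is $T_1$ because graphs are closed. It is quasicompact because it is the image of any fiber of $\mathrm{pr}_1\colon R\to\tX$. Left translations, right translations and inversion are homeomorphisms, since they are induced by automorphisms of $R$. We do not claim that multiplication is jointly continuous.

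Let $Y$ be a pointed connected tower over $X$. A universal cover of $Y$ is also one of $X$, so the pointed map $\phi_Y\colon\tX\to Y$ is the universal cover of $Y$. In particular it is fpqc, and
\[
\Pi(Y)=\{g\in\Pi:\phi_Yg=\phi_Y\}.
\]
By (L1), the closed subscheme $\tX\times_Y\tX$ of $R$ has underlying set $q^{-1}(\Pi(Y))$. Hence $\Pi(Y)$ is closed in $\Pi$, and its own topology is the subspace topology. We write $\Pi^\beta=\Pi(X_\beta)$.

\begin{lemma}\label{clopens}
The natural map $\Pi\to\pi_1(X,x)$ is a continuous surjection with kernel $\Pi^1$. Every clopen subset of $\Pi$ is the preimage of a clopen subset of $\pi_1(X,x)$.
\end{lemma}

\begin{proof}
If $Y$ is a pointed connected Galois finite cover, each $g\in\Pi$ determines a unique $\bar g\in\Aut(Y/X)$ with $\phi_Yg=\bar g\phi_Y$. This homomorphism is continuous, because $R\to Y\times_XY\to\Aut(Y/X)$ is locally constant. In the limit we get a continuous homomorphism with kernel $\Pi^1$. It is surjective because $\Pi$ is transitive on $\tX_x$.

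If $C\subset\Pi$ is clopen, apply Lemma \ref{quotient} with $W=Y=\tX$ and $D=q^{-1}(C)$. The resulting map $\rho$ factors through a pointed connected Galois finite cover. So whether $g\in C$ depends only on the image of $g$ in the Galois group of that cover.
\end{proof}

An open subgroup is closed, since its cosets are open. Applying the lemma to $X_\beta$, we see that $\Pi^{\beta+1}$ is the intersection of the open subgroups of $\Pi^\beta$. Also $\Pi^\lambda=\bigcap_{\beta<\lambda}\Pi^\beta$ for limit ordinals $\lambda$. By induction, every $\Pi^\beta$ is normal in $\Pi$.

\subsection{The Galois correspondence}
The main step is the following.

\begin{proposition}\label{proper}
Every proper closed subgroup $K\subset\Pi$ lies in a proper open subgroup.
\end{proposition}

\begin{proof}
Since $\Pi^{h(X)}=1$, there is a least $\beta$ with $\Pi^\beta K\ne\Pi$, and $\beta>0$. Suppose $\beta$ is a limit ordinal. For any $g\in\Pi$, the sets $K\cap\Pi^\gamma g$ with $\gamma<\beta$ are closed, nonempty and decreasing. By quasicompactness $K\cap\Pi^\beta g\ne\emptyset$, so $\Pi^\beta K=\Pi$, a contradiction. Thus $\beta=\gamma+1$, and $\Pi=\Pi^\gamma K$.

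Let $H=\Pi^\gamma/\Pi^\beta=\pi_1(X_\gamma)$, and let $L\subset H$ be the image of $K\cap\Pi^\gamma$. It is quasicompact, hence closed, and $L\ne H$ by the choice of $\beta$. Define a surjection onto the profinite set $H/L$ by
\[
\theta\colon\Pi\to H/L,\qquad\theta(ak)=\bar aL\quad(a\in\Pi^\gamma,\ k\in K).
\]
We claim that $\theta$ is continuous. Since $\theta$ is invariant under left multiplication by $\Pi^\beta$, the map $\theta q$ factors through a map of sets $\theta'\colon\tX\times_XX_\beta\to H/L$. Let $R_K\subset R$ be the reduced closed subscheme with underlying set $q^{-1}(K)$. The action of the constant profinite group scheme $\underline H$ on $X_\beta$ gives a morphism
\[
m\colon R_K\times\underline H\to\tX\times_XX_\beta,\qquad((y,z),h)\mapsto(y,h\,\phi_{X_\beta}(z)).
\]
It is surjective because $\Pi=\Pi^\gamma K$. It is closed because its source and target are integral over $X$. The composite $\theta'm$ is the projection to $H$ followed by $H\to H/L$, which is continuous. Hence $\theta'$ is continuous, and so is $\theta$.

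The preimage of a nonempty proper clopen subset of $H/L$ is a nonempty proper clopen $C\subset\Pi$ with $CK=C$. The proper subgroup $\{g:Cg=C\}$ contains $K$, and it is open by Lemma \ref{clopens}.
\end{proof}

\begin{theorem}\label{galois}
The assignment $Y\mapsto\Pi(Y)$ is a bijection from isomorphism classes of pointed connected towers over $(X,x)$ to closed subgroups of $\Pi$. There is a pointed map $Y\to Y'$ if and only if $\Pi(Y)\subset\Pi(Y')$. Finite covers correspond to open subgroups.
\end{theorem}

\begin{proof}
A pointed map $Y\to Y'$ clearly gives $\Pi(Y)\subset\Pi(Y')$. Conversely, given this inclusion, the two maps $\tX\times_Y\tX\to Y'$ induced by $\phi_{Y'}$ agree at all geometric points, so they are equal. By fpqc descent $\phi_{Y'}$ factors through $Y$. With (L1), this also proves injectivity. The statement on open subgroups follows from Lemma \ref{clopens}.

Let $K$ be a closed subgroup. We construct pointed connected towers $Y_\beta$ with $K\subset\Pi(Y_\beta)$, starting from $Y_0=X$. If $K\ne\Pi(Y_\beta)$, Proposition \ref{proper} for $Y_\beta$ gives a pointed connected finite cover $Y_{\beta+1}\to Y_\beta$ with $K\subset\Pi(Y_{\beta+1})\subsetneq\Pi(Y_\beta)$. At a limit ordinal take the inverse limit. It is connected by Proposition \ref{connected}, and its group is the intersection of the earlier ones. A strictly decreasing chain of subgroups must stop, and this one can stop only at $K$.
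\end{proof}

\begin{corollary}\label{hausdorff}
$h(X)\le1$ if and only if $\Pi$ is Hausdorff. In that case $\Pi=\pi_1(X,x)$ as topological groups.
\end{corollary}

\begin{proof}
By Theorem \ref{galois}, $h(X)\le1$ if and only if $\Pi^1=1$. If this holds, $\Pi\to\pi_1(X,x)$ is a continuous bijection from a quasicompact space to a Hausdorff space, hence a homeomorphism.

For any $X$, Lemma \ref{clopens} and induction show that the connected component of $1$ in $\Pi$ lies in every $\Pi^\beta$. So $\Pi$ is totally disconnected. If it is also Hausdorff, its clopen subsets separate points, and then $\Pi^1=1$ by Lemma \ref{clopens}.
\end{proof}

With Corollary \ref{heightone}, this completes the proof of Theorem \ref{main}.

\section{Universal covers of locally Noetherian schemes}\label{s:LN}

In this section $X$ is connected and locally connected; for example, $X$ may be any connected locally Noetherian scheme. We say that \emph{$\tX$ has an adjoint bundle} if there is a map of $X$-schemes $a\colon R\to A$, invariant under the diagonal action of $\Pi$, such that $(\mathrm{pr}_1,a)\colon R\to\tX\times_XA$ is an isomorphism.

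\begin{theorem}\label{gap}
The following are equivalent.
\begin{enumerate}
\item[(a)] $h(X)\le1$.
\item[(b)] $h(X)$ is countable.
\item[(c)] $\tX$ has an adjoint bundle.
\end{enumerate}
If $X$ is the union of connected qcqs opens $V_0\subset V_1\subset\cdots$ containing $x$, they are also equivalent to:
\begin{enumerate}
\item[(d)] The maps $\pi_1(V_n,x)\to\pi_1(X,x)$ are surjective for large $n$, and their kernels $K_n$ have trivial colimit in the category of profinite groups.
\end{enumerate}
\end{theorem}

This gives Theorem \ref{heights}(b). It also gives Theorem \ref{heights}(c), because the schemes there have size at most $\aleph_0$ and hence height at most $\omega_1$. The proof follows two preliminary steps.

\subsection{Monodromy}
Choose an atlas in which all the $U_i$ and $U_e$ are connected, with $x$ in $U_0$. Its graph is connected. Choose a geometric point $x_e$ of each $U_e$. A \emph{path} in $U_i$ is an isomorphism between the fiber functors on finite covers of $U_i$ at two geometric points. By Proposition \ref{qcqs}, a path induces a homeomorphism between the corresponding fibers of any tower $Y\to X$.

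A \emph{loop} is a finite closed walk in the graph, based at $0$, together with a path in each $U_i$ visited. The paths are required to join up at the points $x_e$ of the edges crossed, and to begin and end at $x$. Each loop acts by a homeomorphism on $Y_x$, naturally in the tower $Y$.

Let $E'\subset E$. An \emph{$E'$-family} in $Y$ is a family of clopen subsets $D_i\subset Y|_{U_i}$ such that $D_i$ and $D_j$ agree over $U_e$ whenever $e\in E'$ joins $i$ and $j$. Its \emph{trace} is the fiber of $D_0$ over $x$.

\begin{lemma}\label{monodromy}
Let $Y\to X$ be a tower. The trace of an $E'$-family is invariant under every loop whose edges lie in $E'$. A clopen subset of $Y_x$ invariant under all loops is the fiber of a clopen subset of $Y$.
\end{lemma}

\begin{proof}
Let $V$ be a connected qcqs open with a geometric point $v$. By Proposition \ref{qcqs} and the limit theorem, clopen subsets of $Y|_V$ correspond bijectively to $\pi_1(V,v)$-invariant clopen subsets of $Y_v$, and paths in $V$ carry their fibers to one another. This proves the first assertion.

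For the second, transport the given set to a fiber over $U_i$ along a walk and a chain of paths. Two choices differ by a loop, so the result is independent of the choice. In particular it is invariant under the fundamental group of $U_i$, and defines a clopen $D_i\subset Y|_{U_i}$. If $e$ joins $i$ and $j$, then $D_i$ and $D_j$ agree over $x_e$, hence over $U_e$. So the $D_i$ glue.
\end{proof}

\subsection{A Baire category argument}
Let $S=\tX_x$. For $E'\subset E$, let $\cB(E')$ be the set of traces of $E'$-families in $\tX$. It is a $\Pi$-stable Boolean algebra of clopen subsets of $S$. We call $\{\emptyset,S\}$ the trivial algebra.

\begin{proposition}\label{baire}
Suppose $h(X)$ is countable and $E$ is the union of subsets $E_0\subset E_1\subset\cdots$. Then $\cB(E_n)$ is trivial for large $n$.
\end{proposition}

\begin{proof}
Consider any decreasing sequence $(\cB_n)$ of $\Pi$-stable Boolean algebras of clopen subsets of $S$ with trivial intersection. For a prime $p$, let $M_n$ be the group of functions $S\to\F_p$ with level sets in $\cB_n$, modulo constants. Then $\bigcap M_n=0$. Taking the $M_n$ as a basis of neighborhoods of $0$ makes $M_0$ a metrizable group, on which each element of $\Pi$ acts continuously. Call the sequence \emph{complete} if $M_0$ is complete for all sufficiently large $p$.

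\emph{Step 1: the sequence $\cB_n=\cB(E_n)$ is complete.} A loop has finitely many edges, so a member of $\bigcap\cB_n$ is invariant under all loops. By Lemma \ref{monodromy} and the connectedness of $\tX$, the intersection is trivial.

It remains to show that every series $\sum m_n$ with $m_n\in M_n$ converges. The elements of $M_n$ are exactly the classes of restrictions to $S$ of families of locally constant functions $\tX|_{U_i}\to\F_p$ that agree over the $U_e$ with $e\in E_n$. Represent $m_n$ by such a family $f^n=(f^n_i)$, and put
\[
c_{ij}=\sum_{n\ge0}(f^n_i-f^n_j)\quad\text{on }\tX|_{U_i\cap U_j}.
\]
Over each $U_e$ this sum is finite. So $(c_{ij})$ is a locally constant \v Cech cocycle, and defines an $\F_p$-torsor over $\tX$. Since $\tX$ is simply connected, $c_{ij}=f_i-f_j$ for some family $f$ of locally constant functions. The members of the family $f-\sum_{k<n}f^k$ agree over the $U_e$ with $e\in E_n$. Hence $\sum m_n$ converges to the class of $f$.

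\emph{Step 2: every complete sequence is eventually trivial.} Call a complete sequence \emph{bad} if none of its terms is trivial, and suppose one exists. Every term of a bad sequence is infinite, since otherwise the sequence would stabilize. Every tail of a bad sequence is bad.

Let $\beta$ be the least ordinal such that $\Pi^\beta$ fixes all members of all terms of some bad sequence $(\cB_n)$. Then $\beta\le h(X)$ is countable, and $\beta>0$ because $\Pi$ is transitive on $S$. The orbits of $\Pi^\beta$ are the fibers of $S\to(X_\beta)_x$, so every member of $\cB_0$ comes from a clopen subset of $(X_\beta)_x$. Fix an odd prime $p$ for which $M_0$ is complete. As $p$ is odd, a nonempty proper subset of $S$ is determined by its indicator function modulo constants.

Suppose $\beta$ is a limit ordinal. A locally constant function on $(X_\beta)_x$ comes from some $(X_\gamma)_x$ with $\gamma<\beta$. So $M_0$ is the countable union of the closed subgroups of $\Pi^\gamma$-invariants, for $\gamma<\beta$. By Baire's theorem one of them is open, and contains some $M_n$. Then $\Pi^\gamma$ fixes every member of $\cB_n$, contradicting the choice of $\beta$.

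Suppose $\beta=\gamma+1$. The group $\Pi^\gamma$ acts on $(X_\beta)_x$ through a continuous action of the profinite group $\pi_1(X_\gamma)$. So its orbits on $M_0$ are finite. For each $d$, the elements of $M_0$ with at most $d$ translates under $\Pi^\gamma$ form a closed set. By Baire's theorem one of these sets contains a coset of some $M_n$. Taking differences, we find that each element of $M_n$, and hence each member of $\cB_n$, has at most $d^2$ translates under $\Pi^\gamma$.

For $k\ge n$, let $\cB'_k$ consist of the members of $\cB_k$ fixed by $\Pi^\gamma$. It is $\Pi$-stable because $\Pi^\gamma$ is normal. It is also nontrivial. Indeed, the infinite algebra $\cB_k$ contains a finite $\Pi^\gamma$-stable subalgebra with more than $d^2$ atoms, and the union of the translates of one atom is a nonempty proper member of $\cB'_k$.

Now let $p>d^2$ be any sufficiently large prime, and form the groups $M_k$ and $M'_k$ for this prime. Suppose $g\in\Pi^\gamma$ fixes the class in $M_k$ of a function $f$, so that $gf=f+c$ for a constant $c$. If $c\ne0$, then $g$ permutes cyclically the $p$ level sets of $f$, all of which are nonempty. This is impossible since $p>d^2$. So $c=0$, and $M'_k$ is precisely the closed subgroup of $\Pi^\gamma$-invariants in $M_k$. Thus $(\cB'_k)_{k\ge n}$ is a bad sequence fixed by $\Pi^\gamma$, again a contradiction.
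\end{proof}

We will produce the subsets $E_n$ from convergent sequences in $\pi_1(X,x)$. There are enough of these even when the group is not metrizable:

\begin{lemma}\label{sequences}
A closed subgroup $G'$ of a profinite group $G$ is open if it contains a tail of every sequence in $G$ converging to $1$.
\end{lemma}

\begin{proof}
We may assume $G$ infinite. An infinite profinite group is homeomorphic to a product of copies of $\{0,1\}$ \cite[Thm.~9.15]{HR}, and we may arrange that the identity corresponds to the zero vector. If $G'$ is not open, its open complement meets every neighborhood of zero. So for each finite set of coordinates, the complement contains a finitely supported vector vanishing on that set. Inductively we find elements outside $G'$ with pairwise disjoint supports, and these converge to the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Clearly (a) implies (b). It also implies (c), with $A=\Ad X_1$.

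\emph{(b)$\Rightarrow$(a).} Let $r\colon Z\to X_1$ be a pointed connected finite cover. We show that it has degree $1$. Put $G=\Aut(X_1/X)$, and let $\phi\colon\tX\to Z$ be the pointed map.

By the limit theorem, $Z|_{U_i}$ descends to $(X_1/G_i)|_{U_i}$ for some open normal subgroup $G_i\subset G$. This gives an action $s_i$ of $G_i$ on $Z|_{U_i}$ lifting its action on $X_1|_{U_i}$. If $e$ joins $i$ and $j$, the identification of the two descents over $U_e$ is also defined at a finite level. So $s_i$ and $s_j$ agree over $U_e$ on some open subgroup $G_e\subset G_i\cap G_j$. Write $s$ for the action of $G_0$ on $Z_x$ given by $s_0$. It is continuous, and every open subgroup of $G_0$ has finitely many orbits, which are therefore clopen. Consider the closed subgroup
\[
G'=\{g\in G_0: s(g)\text{ commutes with the action of every loop on }Z_x\}.
\]

We claim that $G'$ is open. Let $g_n\to1$ in $G_0$, and put
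\[
E_n=\{e\in E:g_k\in G_e\text{ for all }k\ge n\}.
\]
These sets increase and have union $E$. By (L2) there is an $X$-map $\psi_n\colon\tX\to Z$ with $\psi_n(\tx)=s(g_n)\phi(\tx)$, and by (L1) we have $r\psi_n=g_nr\phi$. If $g_n\in G_i$, let $D^n_i\subset\tX|_{U_i}$ be the locus where $\psi_n$ and $s_i(g_n)\phi$ agree. It is clopen, since both maps lift the same map through the finite cover $r$. If $g_n\notin G_i$, let $D^n_i=\emptyset$. Then $(D^n_i)_i$ is an $E_n$-family, and its trace contains $\tx$.

By Proposition \ref{baire} the trace is all of $S$ for large $n$. For such $n$ we have $s(g_n)\phi=\psi_n$ on $S$. Both $\phi$ and $\psi_n$ commute with loops, and $\phi\colon S\to Z_x$ is surjective, so $g_n\in G'$. The claim now follows from Lemma \ref{sequences}.

Consequently
\[
\{(y,z)\in S\times S:\phi(z)\in s(G')\phi(y)\}
\]
is a clopen subset of $R_x$ that is invariant under all loops. By Lemma \ref{monodromy} it is the fiber of a clopen subset of $R$, which has the form $q^{-1}(C)$ for a clopen $C\subset\Pi$. As $1\in C$, Lemma \ref{clopens} gives $\Pi^1\subset C$. So the points $\phi(g\tx)$ with $g\in\Pi^1$ lie in a single $s(G')$-orbit. These points make up a fiber of $r$. But $G$ acts freely on $(X_1)_x$, so an $s(G')$-orbit meets a fiber of $r$ at most once. Hence $r$ has degree $1$.

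\emph{(c)$\Rightarrow$(a).} The map $z\mapsto a(\tx,z)$ is a homeomorphism $S\to A_x$. Under this identification, the continuous map $a\colon S\times S\to S$ sends $(g\tx,g'\tx)$ to $g^{-1}g'\tx$. So $\Pi$ is a profinite group for the topology transported from $S$ by $g\mapsto g\tx$. Let $N$ be a normal subgroup that is open for this topology. The set $\{(y,z):z\in Ny\}$ is clopen in $S\times S$, and it is invariant under loops because loops commute with $\Pi$. By Lemma \ref{monodromy}, $N$ is clopen for the quotient topology, so $N\supset\Pi^1$ by Lemma \ref{clopens}. These subgroups $N$ have trivial intersection. Thus $\Pi^1=1$ and $h(X)\le 1$.

\emph{(a)$\Leftrightarrow$(d).} Assume (a). Let $E_n$ be the set of edges joining vertices $i,j$ with $U_i,U_j\subset V_n$. Since each $U_i$ is quasicompact, these sets exhaust $E$. For large $n$ we have $U_0\subset V_n$, and $\cB(E_n)$ is trivial by Proposition \ref{baire}. A clopen subset of $\tX|_{V_n}$ defines an $E_n$-family, if we take $D_i=\emptyset$ when $U_i\not\subset V_n$. So $S=(X_1)_x$ has no nonempty proper clopen subset invariant under $\pi_1(V_n,x)$. This means that $\pi_1(V_n,x)\to\pi_1(X,x)$ is surjective.

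Now assume only that these maps are surjective for large $n$. For such $n$ the scheme $X_1|_{V_n}$ is connected, and by the limit theorem its fundamental group is $K_n$. A finite cover of $X_1$ is a compatible system of finite covers of the $X_1|_{V_n}$, that is, a finite set with compatible continuous actions of the $K_n$. Hence $\pi_1(X_1)$ is the colimit of the $K_n$ in profinite groups. It is trivial exactly when $h(X)\le1$.
\end{proof}

\subsection{Example: a curve of uncountable height}\label{curve}
Let $X$ be the union of complex projective lines $C_0,C_1,C_2,\dots$, where $C_n$ meets $C_{n+1}$ in two nodes and there are no other intersections. This is a connected separated curve, locally of finite type over $\C$. Let $V_n$ be the complement of $\bigcup_{k>n}C_k$.

Take two copies of $X$, separate the branches at one node of $C_{n+1}\cap C_{n+2}$ in each, and reglue them crosswise. The result is a connected double cover of $X$ that is split over $V_n$. So $\pi_1(V_n)\to\pi_1(X)$ is never surjective, and $h(X)=\omega_1$.

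Thus $X$ has no universal cover in the sense of \cite{VW}. It does have the universal cover $\tX$ of Theorem \ref{exists} and the fundamental group family of Theorem \ref{family}. By Theorems \ref{intrinsic} and \ref{gap}, however, no simply connected fpqc Galois cover of this curve has an adjoint bundle. This is why the family has to be built from $X_1$ in general.

\end{document}
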